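\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\kla}[1]{\langle #1\rangle}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rest}{{\restriction}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\forces}{\Vdash}
\newcommand{\V}{\mathrm{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bN}{\bar N}
\newcommand{\bM}{\bar M}
\newcommand{\bG}{\bar G}
\newcommand{\bs}{\bar s}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\oo}{{}^\omega\omega}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFCm}{\mathsf{ZFC}^-}
\newcommand{\SCFA}{\mathsf{SCFA}}
\newcommand{\SubPFA}{\mathsf{SubPFA}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
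\newtheorem{question}[thm]{Question}

\begin{document}
\title{On the hull condition in subcomplete and subproper forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jensen's definitions of subcomplete and subproper forcing contain a hull or suprema condition, which he used to prove his iteration theorems. Omitting it gives the $\infty$-subcomplete and $\infty$-subproper forcing notions. We show that 1) both larger classes are iterable with revised countable support, so that the condition can be removed from the RCS iteration theorems of Fuchs and Switzer, 2) every $\infty$-subcomplete ($\infty$-subproper) forcing is forcing equivalent to a subcomplete (subproper) one, so that the corresponding forcing axioms are equivalent, and 3) in $L$ there is an $\infty$-subcomplete forcing which is not even subproper. This answers questions of Fuchs and Switzer.
\end{abstract}

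\keywords{Iterated forcing, revised countable support, subcomplete forcing, forcing axioms}
\maketitle

\section{Introduction}

Jensen's classes of subcomplete and subproper forcing \cite{J14,JIt} can be iterated without collapsing $\omega_1$, although their members may change cofinalities to $\omega$. Both are defined by asking that an elementary embedding $\sigma$ of a countable model can be replaced, in a generic extension, by an embedding $\sigma'$ that fits the generic filter. Jensen added a clause saying that $\sigma'$ stays close to $\sigma$. It comes in two forms, the hull condition and the weaker suprema condition. This article is about what that clause contributes.

Fuchs and Switzer \cite{FS} proved two groups of iteration theorems. The first concerns revised countable support (RCS) iterations, and more generally Jensen's ``nicely subproper'' iterations, in which the limits of countable cofinality can be chosen almost freely. It shows that subproperness is preserved together with each of several further properties, and it assumes the suprema condition. The second group dispenses with the condition, but requires the particular limits of Miyamoto \cite{M02}; for subproperness, see also \cite{M11}. The classes defined without the condition are called $\infty$-subcomplete and $\infty$-subproper. Either group of theorems yields models in which the subcomplete forcing axiom $\SCFA$ holds, the continuum hypothesis fails, and so do various consequences of Martin's Maximum.

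It is left open in \cite[\S3.1]{FS} whether Jensen's style of iteration works without the extra condition. We show that it does.

\begin{thm}\label{thm:A}
The following classes of complete Boolean algebras are standard RCS iterable and nicely iterable, in the sense of \cite[\S2.2]{FS}.
\begin{enumerate}
\item The $\infty$-subcomplete algebras, and the $\infty$-subproper algebras.
\item The $\infty$-subproper algebras with any one of these properties: being $\oo$-bounding; preserving a fixed Souslin tree, or all Souslin trees; adding no cofinal branch to a fixed $\omega_1$-tree, or to any $\omega_1$-tree.
\end{enumerate}
\end{thm}

Fuchs and Switzer also asked whether the larger classes coincide with Jensen's, whether they do so up to forcing equivalence, and whether their forcing axioms are equivalent \cite[Question 5.2]{FS}. The last two problems are recorded as open in \cite{SS}, and the two versions are still kept apart in \cite{FuSa,Sa}. As in \cite{FS}, we call two posets forcing equivalent if they have the same generic extensions.

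\begin{thm}\label{thm:B}
A poset is $\infty$-subcomplete iff it is forcing equivalent to a subcomplete poset, and it is $\infty$-subproper iff it is forcing equivalent to a subproper poset. Moreover, $\SCFA$ is equivalent to $\infty$-$\SCFA$, and the subproper forcing axiom $\SubPFA$ is equivalent to $\infty$-$\SubPFA$.
\end{thm}

One cannot prove this without passing to an equivalent poset.

\begin{thm}\label{thm:C}
Assume $\V=L$. There is an $\infty$-subcomplete poset of size $\aleph_2$ which is neither subcomplete nor subproper.
\end{thm}

So in $L$, Theorem \ref{thm:A} covers forcing notions that the earlier RCS theorems do not, and Jensen's classes are not closed under forcing equivalence.

All three proofs use one tool, the Enlargement Lemma. It allows us to change an embedding of a full model so that any countable set is covered by sets of size at most $2^{\aleph_0}$ from its range. The closest earlier result is Fuchs' \cite[Lemma 3.5]{F21}, based on an argument of Jensen, which moves the supremum of an embedding at one regular cardinal above the continuum. Our proof uses a closed game of a familiar type, compare Veli\v{c}kovi\'c \cite{Ve}, and Jensen's idea \cite{J14} of using fullness to transfer second order information along a cofinal embedding.

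Section \ref{sec:full} contains the definitions and the Enlargement Lemma. We prove Theorem \ref{thm:B} in Section \ref{sec:hull}, Theorem \ref{thm:A} in Section \ref{sec:RCS} and Theorem \ref{thm:C} in Section \ref{sec:example}. Section \ref{sec:questions} lists what remains open.

\section{Embeddings of full models}\label{sec:full}

\subsection{The forcing classes}

We write $\ZFCm$ for $\ZFC$ with Collection and without Power Set. If a structure has predicates, they may occur in the schemes. The structure $\kla{L_\tau[A],\in,A\cap L_\tau[A]}$ is denoted by $L^A_\tau$. If $\kla{L_\tau^A,B}\models\ZFCm$, we identify this expansion with $L_\tau^{A\oplus B}$, which has the same universe. Likewise, a generic extension $L_\tau^A[G]$ is viewed as $L_\tau^{A\oplus G}$, so the ground model is definable in it.

A transitive $\ZFCm$ model $\bN$ is \emph{full} if there is a $\gamma>0$ such that $L_\gamma(\bN)\models\ZFCm$ and $\ran(f)\in\bN$ whenever $u\in\bN$ and $f:u\to\bN$ is in $L_\gamma(\bN)$. Here $L_\gamma(\bN)$ is built over the structure $\bN$, including its predicate. If $\bN$ has a definable well-order and $\bar B\sub\bN$ belongs to $L_\gamma(\bN)$, then $\kla{\bN,\bar B}$ is again a full $\ZFCm$ model, with the same witness. A filter $\bG$ which is generic over $\bN$ is generic over $L_\gamma(\bN)$, and $\bN[\bG]$ is full.

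For $N=L_\tau^A$, let $C^N_\eps(X)$ be the least elementary submodel of $N$ containing $X\cup\eps$. If $N\models\ZFCm$, $\sigma:\bN\prec N$ and $\sigma(\bar\eps)=\eps\ge\omega$, then closing under Skolem functions shows that
\begin{equation}\label{eq:hull}
C^N_\eps(\ran(\sigma))=\bigcup\{\sigma(u)\mid u\in\bN,\ \bN\models|u|\le\bar\eps\}.
\end{equation}

\begin{defn}
Let $\theta$ be an uncountable cardinal and $\P\in H_\theta$ a poset. A \emph{$\theta$-embedding for $\P$} is a map $\sigma:\bN\prec N$, where $N=L_\tau^A\models\ZFCm$, $\theta<\tau$, $H_\theta\sub N$, $\bN$ is countable, transitive and full, and $\P,\theta\in\ran(\sigma)$. Bars denote preimages under $\sigma$.

Let $\bs\in\bN$, and let $G$ be $\P$-generic over $\V$. A \emph{companion of $\sigma$ at $\bs$} is a map $\sigma':\bN\prec N$ in $\V[G]$ which agrees with $\sigma$ on $\bs,\bar\theta,\bar\P$, and for which $(\sigma')^{-1}[G]$ is $\bar\P$-generic over $\bN$.
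\end{defn}

\begin{defn}\label{def:classes}
The cardinal $\theta$ \emph{verifies that $\P$ is $\infty$-subproper} if for every $\theta$-embedding $\sigma$, every $\bs\in\bN$ and every $\bar p\in\bar\P$, some $q\le\sigma(\bar p)$ forces that $\sigma$ has a companion at $\bs$.

It \emph{verifies that $\P$ is $\infty$-subcomplete} if for all such $\sigma$ and $\bs$, and every $\bG$ which is $\bar\P$-generic over $\bN$, some $q\in\P$ forces that $\sigma$ has a companion $\sigma'$ at $\bs$ with $(\sigma')^{-1}[\dot G]=\bG$.

For $\eps<\theta$, the notions \emph{$\eps$-subproper} and \emph{$\eps$-subcomplete} are obtained by considering only those $\sigma$ with $\eps\in\ran(\sigma)$, and requiring $\sigma'(\bar\eps)=\eps$ and the \emph{hull condition}
\[C_\eps^N(\ran(\sigma'))=C^N_\eps(\ran(\sigma)).\]
A poset has one of these properties if some $\theta$ verifies it.
\end{defn}

The parameter $\eps$ was introduced by Fuchs \cite{F18}. Let $\delta(\P)$ be the least size of a dense subset of $\P$. Then $\P$ is \emph{subcomplete} if it is $\delta(\P)$-subcomplete. In \cite{SS}, \emph{subproper} means $\delta(\P)$-subproper. In \cite{FS}, the hull condition is replaced with the \emph{suprema condition}: $\sup\sigma'[\bar\lambda]=\sup\sigma[\bar\lambda]$ holds when $\bar\lambda$ is the height of $\bN$, and when $\sigma(\bar\lambda)$ is one of finitely many given regular cardinals above $\delta(\P)$. By \eqref{eq:hull}, the hull condition implies the suprema condition. We prove Theorem \ref{thm:B} for the stronger notion and Theorem \ref{thm:C} for the weaker one.

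From now on, $\Gamma$ is either the class of $\infty$-subproper or the class of $\infty$-subcomplete forcing notions. Its members preserve $\omega_1$. The next lemma is a standard observation of Jensen's.

\begin{lem}\label{lem:parameters}
Let $\theta>|H_{\theta_0}|$ be a cardinal.
\begin{enumerate}
\item If $x\in H_{\theta_0}$ and the requirement for $\P\in\Gamma$ holds for all $\theta_0$-embeddings with $x$ in their range, then $\theta$ verifies that $\P\in\Gamma$.
\item If $\theta_0$ is the least cardinal verifying that $\P\in\Gamma$, then $\theta_0$ is in the range of every $\theta$-embedding for $\P$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a pair $\kla{\theta_0,x}$ as in (1) good. To check that $\kla{\theta_1,y}$ is good, it suffices to consider models $N$ of size $\kappa=|H_{\theta_1}|$, since we may collapse the hull of $H_{\theta_1}\cup\ran(\sigma)$. So goodness is expressible over $H_{\kappa^+}$. If $\sigma:\bN\prec N$ is a $\theta$-embedding, then $N$ therefore recognizes the good pairs with $\theta_1\le\theta_0$. The least one is definable in $N$ from $\P$, so it lies in $\ran(\sigma)$, and its goodness applies to $\sigma$. This gives (1). Considering only $y=\emptyset$ gives (2).
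\end{proof}

\subsection{Cofinal embeddings}

A map $\pi:\bM\to M$ is \emph{cofinal} if $M=\bigcup_{u\in\bM}\pi(u)$. Suppose $\sigma:\bN\prec N=L_\tau^A\models\ZFCm$. Then $\tilde N=\bigcup_{u\in\bN}\sigma(u)$ is transitive and closed under Skolem functions. So $\tilde N\prec N$, and $\sigma:\bN\prec\tilde N$ is cofinal. We include a proof of the following known fact; see \cite{J14}.

\begin{lem}\label{lem:cofinal}
Let $\pi:\bM\to M$ be a cofinal, $\Sigma_0$-elementary map between transitive structures, where $\bM\models\ZFCm$. Then $\pi$ is elementary. If $\kla{\bM,\bar B}\models\ZFCm$ and $B=\bigcup_{u\in\bM}\pi(\bar B\cap u)$, then $\pi:\kla{\bM,\bar B}\prec\kla{M,B}$.
\end{lem}

\begin{proof}
For $u\in\bM$, let $E^u_\varphi=\{\vec x\in u^n\mid\bM\models\varphi(\vec x)\}\in\bM$. We show by induction on $\varphi$ that $\pi(E^u_\varphi)=\{\vec x\in\pi(u)^n\mid M\models\varphi(\vec x)\}$. Only the case $\varphi=\exists y\,\psi$ needs an argument. By Collection, there is a $v\supseteq u$ such that $E^u_\varphi$ is contained in the projection of $E^v_\psi$. Applying $\pi$ gives the inclusion from left to right. Conversely, let $\vec x\in\pi(u)^n$ and $M\models\psi(\vec x,y)$. Pick $v\supseteq u$ with $y\in\pi(v)$. Every point of $u^n$ in the projection of $E^v_\psi$ lies in $E^u_\varphi$, and applying $\pi$ gives $\vec x\in\pi(E^u_\varphi)$.

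For the second claim, $B\cap\pi(u)=\pi(\bar B\cap u)$ for all $u$. So $\pi$ is $\Sigma_0$-elementary for the expansions, and the first claim applies to them.
\end{proof}

\subsection{The enlargement lemma}

Let $M=L_\tau^A$ be a $\ZFCm$ model in which $\mathcal P(\omega)$ exists. Call $u\in M$ \emph{small} if $M\models|u|\le2^{\aleph_0}$. We identify formulas with natural numbers.

A \emph{position} is a pair $\kla{t,p}$, where $t\in\mathcal P(\omega)^M$, $p\in M^n$ for some $n<\omega$, and for each $\Sigma_0$ formula $\varphi(v_0,\dots,v_{n-1})$ we have $M\models\varphi[p]$ iff $\varphi\in t$. For $z\in M$, a \emph{$z$-extension} of $\kla{t,p}$ is a position $\kla{t,q}$ such that $q$ properly extends $p$ and $z$ is an element of some small entry of $q$. These notions are definable over $M$. They describe a game in which one player names points $z$ and the other must keep answering with $z$-extensions.

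\begin{defn}
A \emph{ranking} of $M$ is a linear preorder $\trianglelefteq$ of a collection $R$ of positions, with strict part $\triangleleft$, such that for all positions $a,b$:
\begin{enumerate}[label=(R\arabic*)]
\item If for some $z$, all $z$-extensions of $a$ are in $R$, then $a\in R$.
\item If $a\in R$, then for some $z$, all $z$-extensions $a'$ of $a$ satisfy $a'\triangleleft a$.
\item If $b\triangleleft a$, then for no $z$ do all $z$-extensions $a'$ of $a$ satisfy $a'\triangleleft b$.
\end{enumerate}
\end{defn}

There is a \emph{canonical ranking}. Say that $a$ has rank at most $\alpha$ if for some $z$, all $z$-extensions of $a$ have rank less than $\alpha$. Let $R$ consist of the positions that have a rank, and compare them by rank. This recursion can be carried out in any transitive $\ZFCm$ model that has $M$ as an element. Being a ranking is a first order property of $\kla{M,\trianglelefteq}$, and in general a ranking need not be well-founded.

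\begin{lem}[Enlargement Lemma]\label{lem:enlarge}
Let $M$ be as above and let $\pi:\bM\prec M$, with $\bM$ transitive. Assume:
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item The structure $\bM$ is an element of $M$ and is countable there.
\item The height of $M$ has countable cofinality.
\item There are rankings such that $\pi:\kla{\bM,\bar\trianglelefteq}\prec\kla{M,\trianglelefteq}\models\ZFCm$.
\end{enumerate}
Then for every finite $E\sub\bM$ and every countable $Z\sub M$, there is a $\pi'$ such that:
\begin{enumerate}[label=\textnormal{(C\arabic*)}]
\item $\pi':\bM\prec M$ is cofinal.
\item $\pi'\rest E=\pi\rest E$.
\item Every $z\in Z$ is an element of a small set in $\ran(\pi')$.
\end{enumerate}
Assumptions \textnormal{(A2)} and \textnormal{(A3)} hold whenever $\bM$ is countable and full and $\pi$ is cofinal.
\end{lem}

\begin{proof}
The last sentence follows by applying Lemma \ref{lem:cofinal} to the canonical ranking of $\bM$, which belongs to the model witnessing fullness.

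Let $R$ be the field of $\trianglelefteq$ and let $W\sub R$ be its well-founded part, computed in the universe rather than in $M$.

\smallskip\noindent(a) \emph{If a position $a$ is not in $W$, then for every $z\in M$, some $z$-extension of $a$ is not in $W$.}\smallskip

If $a\notin R$, this is (R1). If $a\in R\setminus W$, pick $b\triangleleft a$ with $b\notin W$. By (R3), there is a $z$-extension $a'$ of $a$ such that $a'\notin R$ or $b\trianglelefteq a'$. In both cases $a'\notin W$.

Fix an enumeration $\kla{m_i\mid i<\omega}\in M$ of $\bM$ without repetitions. Let $t\in M$ be the set of $\Sigma_0$ formulas true in $\bM$ under the assignment $v_i\mapsto m_i$. Put $p_n=\kla{\pi(m_i)\mid i<n}$. Each $\kla{t,p_n}$ is a position.

\smallskip\noindent(b) \emph{No $\kla{t,p_n}$ is in $W$.}\smallskip

For $\kla{r,p}\in R$, let $z(r,p)$ be the least witness to (R2) in the well-order of $M$, and put
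\[F(p)=\{z(r,p)\mid r\in\mathcal P(\omega)^M,\ \kla{r,p}\in R\}.\]
By (A3), $F(p)$ is a small element of $M$, and $F(p_n)\in\ran(\pi)$ for each $n$. Note that the definition of $F$ does not mention $t$. Suppose $\kla{t,p_n}\in W$, and take $l>n$ such that $F(p_n)$ is an entry of $p_l$. Then $\kla{t,p_l}$ is a $z(t,p_n)$-extension of $\kla{t,p_n}$. So $\kla{t,p_l}\triangleleft\kla{t,p_n}$, and $\kla{t,p_l}\in W$. Repeating this gives an infinite descending sequence in $W$, which proves (b).

By (A2), we may assume that $Z$ has cofinally many levels $L_\alpha[A]$ of $M$ as elements. Choose $n$ with $E\sub\{m_i\mid i<n\}$. Starting from $\kla{t,p_n}$, apply (a) to the members of $Z$ one after another. This yields an infinite sequence $q$, and we set $\pi'(m_i)=q(i)$. The map $\pi'$ is $\Sigma_0$-elementary and satisfies (C2) and (C3). If $y\in M$, then $y\in z\in\pi'(u)$ for some $z\in Z$ and $u\in\bM$, so $y\in\pi'(\bigcup u)$. Hence $\pi'$ is cofinal, and it is elementary by Lemma \ref{lem:cofinal}.
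\end{proof}

\section{Recovering the hull condition}\label{sec:hull}

The hull condition consists of two inclusions. We get one by making the hull of $\sigma$ the target model, and the other from the Enlargement Lemma. A companion need not be cofinal, so a name for a ranking has to be added to the models before the companion is chosen.

\begin{thm}\label{thm:eps}
Let $\theta_0$ be the least cardinal verifying that $\P$ is $\infty$-subcomplete ($\infty$-subproper), and let $\eps\ge|H_{\theta_0}|$ be a cardinal. Then every cardinal $\theta>\eps$ verifies that $\P$ is $\eps$-subcomplete ($\eps$-subproper).
\end{thm}

\begin{proof}
Let $\sigma:\bN\prec N$ be a $\theta$-embedding for $\P$ with $\eps\in\ran(\sigma)$, and let $\bs\in\bN$. We are also given a generic filter over $\bN$, or a condition $\bar p\in\bar\P$. By Lemma \ref{lem:parameters}, $\theta_0\in\ran(\sigma)$, and so $H_{\theta_0}\in\ran(\sigma)$.

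Let $C=C^N_\eps(\ran(\sigma))$, let $k:N^*\to C$ be the inverse of the transitive collapse, and let $\sigma^*=k^{-1}\circ\sigma$. By \eqref{eq:hull}, $\sigma^*:\bN\prec N^*$ is cofinal, and $k$ is the identity on $H_{\theta_0}\cup\{H_{\theta_0}\}\cup(\eps+1)$.

Let $\gamma$ witness that $\bN$ is full. Let $\bar B$ be the set of triples $\kla{r,\dot a,\dot b}\in\bN$ such that $r\in\bar\P$ forces over $L_\gamma(\bN)$ that $\dot a\trianglelefteq\dot b$ in the canonical ranking of $\bN[\dot G]$. Then $\bar B\in L_\gamma(\bN)$, so $\kla{\bN,\bar B}$ is a full $\ZFCm$ model. Lemma \ref{lem:cofinal} provides a $B$ such that
\[\sigma^*:\kla{\bN,\bar B}\prec\kla{N^*,B}.\]
This is a $\theta_0$-embedding for $\P$. Apply the hypothesis to it, with the parameter $\bar S=\kla{\bs,\bar\theta,\bar\eps,\bar\P}$ and the given filter or condition. We claim that the resulting condition $q$ works for $\sigma$.

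Let $G\ni q$ be generic, and work in $\V[G]$. Let $\sigma_1:\kla{\bN,\bar B}\prec\kla{N^*,B}$ be the companion provided, and let $\bG=\sigma_1^{-1}[G]$. In the subcomplete case, this is the given filter. Lift $\sigma_1$ to
\[\pi:\kla{\bN[\bG],\bar B}\prec\kla{N^*[G],B},\qquad\pi(\bG)=G.\]
These structures are generic extensions of $\ZFCm$ models, so they satisfy $\ZFCm$. The canonical ranking of $\bN[\bG]$ is definable from $\bar B$ and $\bG$, and the same definition gives a ranking of $N^*[G]$. So (A3) holds for $\pi:\bN[\bG]\prec N^*[G]$. Since $\sigma^*$ is cofinal, (A2) holds. Every real of $\V[G]$ has a name in $H_{\theta_0}$. So $\mathcal P(\omega)^{\V[G]}$ is an element of $N^*[G]$ and has size at most $\eps$ there. In particular, (A1) holds.

Apply the Enlargement Lemma with $E=\{\bar S,\bG\}$ and $Z=\ran(\sigma^*)$ to get $\pi'$. Let $\sigma_2=\pi'\rest\bN$. Then $\sigma_2:\bN\prec N^*$, $\sigma_2(\bar S)=\sigma^*(\bar S)$ and $\sigma_2^{-1}[G]=\bG$.

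Let $Y=C_\eps^{N^*}(\ran(\sigma_2))$, and note that $\P\sub Y$. If $z\in Z$, then by (C3) there are a name $\dot f\in\bN$ and a $\zeta<\eps$ with $z=\sigma_2(\dot f)^G(\zeta)$. Some $r\in G$ forces this equation over $N^*$. Thus $z$ is definable in $N^*$ from $r$, $\zeta$ and $\sigma_2(\dot f)$, and $z\in Y$. So $Y$ contains $\ran(\sigma^*)\cup\eps$, which means that $Y=N^*$.

Now $\sigma'=k\circ\sigma_2$ is a companion of $\sigma$ at $\bar S$, $(\sigma')^{-1}[G]=\bG$, and $C^N_\eps(\ran(\sigma'))=k[N^*]=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The class $\Gamma$ contains Jensen's corresponding class and is closed under forcing equivalence \cite[\S3.1]{FS}. This gives one direction.

For the other, let $\P\in\Gamma$ and take $\eps$ as in Theorem \ref{thm:eps}. It remains to raise the density of $\P$; compare \cite{F18}. Let $\Q=\eps\times\P$, where $\kla{i,p}\le\kla{j,q}$ iff $i=j$ and $p\le q$. Then $\Q$ is forcing equivalent to $\P$, and $\delta(\Q)=\eps$. A $\theta$-embedding for $\Q$ has $\eps$ and $\P$ in its range. A condition in $\bar\Q$, or a generic filter for it, singles out one coordinate $\bar\imath$. Applying Theorem \ref{thm:eps} with $\bar\imath$ added to $\bs$ shows that $\Q$ is $\delta(\Q)$-subcomplete, or $\delta(\Q)$-subproper.

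Finally, if $D_\xi\sub\P$ is dense for $\xi<\omega_1$, then a filter on $\Q$ meeting all the sets $\eps\times D_\xi$ yields a filter on $\P$ meeting all $D_\xi$. So the forcing axioms are equivalent.
\end{proof}

We record a consequence for use in the next section.

\begin{cor}\label{cor:cofinal}
Let $\P\in\Gamma$. For all sufficiently large $\theta$, the companions of cofinal $\theta$-embeddings in Definition \ref{def:classes} can be required to be cofinal.
\end{cor}

\begin{proof}
Use Theorem \ref{thm:eps} with $\eps=|H_{\theta_0}|$, which is in $\ran(\sigma)$ by Lemma \ref{lem:parameters}. By \eqref{eq:hull} and the hull condition, each $\sigma(u)$ is an element of some $\sigma'(v)$, hence a subset of $\sigma'(\bigcup v)$.
\end{proof}

\section{RCS iterations}\label{sec:RCS}

We use the Boolean algebraic framework of \cite[\S2.2]{FS}. An iteration $\kla{\B_i\mid i<\alpha}$ is a chain of complete Boolean algebras, each a complete subalgebra of the later ones. The retraction $h_i(b)=\bigwedge\{a\in\B_i\mid b\le a\}$ preserves arbitrary joins, and $h_i(a\wedge b)=a\wedge h_i(b)$ for $a\in\B_i$. If $G_i$ is $\B_i$-generic, then $b/G_i\neq0$ iff $h_i(b)\in G_i$.

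A \emph{thread} below a limit ordinal $\lambda$ is a sequence of nonzero $b_i\in\B_i$, indexed by a cofinal subset of $\lambda$, with $h_i(b_j)=b_i$ for $i\le j$. The algebra $\B_\lambda$ is the \emph{inverse limit} if the meets of threads are nonzero and form a dense set. It is the \emph{direct limit} if $\bigcup_{i<\lambda}\B_i^+$ is dense.

Theorem \ref{thm:A}(1) says that if $\vec\B$ is a standard RCS iteration of forcings in $\Gamma$, or a nicely $\Gamma$ iteration, then $\forces_i\B_j/\dot G_i\in\Gamma$ for all $i\le j<\alpha$. We need only the following properties of these two kinds of iteration, which are found in \cite[\S2.2]{FS}. They hold for $\vec\B$, and also for the quotient iteration $\kla{\B_j/G_i\mid i\le j<\alpha}$ in any $\V[G_i]$.
\begin{enumerate}[label=(I\arabic*)]
\item $\B_i$ forces that $\B_{i+1}/\dot G_i\in\Gamma$, and $\B_{i+1}$ forces that $|\delta(\B_i)|\le\omega_1$.
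\item If $\cf(\lambda)=\omega$, then threads below $\lambda$ have nonzero meets. Moreover, either $\B_\lambda$ is the inverse limit, or it is given that $\B_\lambda\in\Gamma$ provided that $\B_i\in\Gamma$ for all $i<\lambda$.
\item If every $\B_i$ with $i<\lambda$ forces $\cf(\lambda)>\omega$, then $\B_\lambda$ is the direct limit.
\end{enumerate}

\subsection{Two step iterations}

The following is a local form of the usual two step theorem.

\begin{lem}\label{lem:two}
Let $\B$ be a complete Boolean algebra. Suppose that for a predense set of $b\in\B$, there is a complete subalgebra $\A\in\Gamma$ such that $b\in\A$ and $b\forces_\A\B/\dot G\in\Gamma$. Then $\B\in\Gamma$.
\end{lem}

\begin{proof}
Choose $\theta$ large enough for all these algebras and quotients. By Lemma \ref{lem:parameters}, we may consider a $\theta$-embedding $\sigma$ which has the set of all such pairs $\kla{b,\A}$ in its range. Pick a pair in $\ran(\sigma)$ with $\bar b$ compatible with the given condition $\bar p$, or belonging to the given filter $\bG$. Apply the definition to $\A$, using the retraction of $\bar b\wedge\bar p$, or the filter $\bG\cap\bar\A$. In a resulting extension $\V[G_0]$, the companion lifts to a $\theta$-embedding $\bN[\bG_0]\prec N[G_0]$ for $\B/G_0$. Apply the definition to it, using $\bar p/\bG_0$ or $\bG/\bG_0$, and keeping the image of $\bG_0$ fixed. The restriction of the second companion to $\bN$ is a companion of $\sigma$ for $\B$, as required.
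\end{proof}

\subsection{Limit stages}

Jensen uses the suprema condition at direct limits of large cofinality, to keep the embeddings of a fusion construction below one fixed ordinal. We let the embeddings move instead. At each step we bound the stages that may have been reached so far, and use the Enlargement Lemma to get past that bound. The construction is organized as a tree of antichains, as in Miyamoto \cite{M02}.

\begin{lem}\label{lem:limit}
Let $\kla{\B_i\mid i\le\lambda}$ be an iteration, where $\lambda$ is a limit ordinal and $\B_0=\{0,1\}$. Assume:
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item $\forces_i\B_j/\dot G_i\in\Gamma$ whenever $i\le j<\lambda$.
\item Threads below ordinals $\mu\le\lambda$ of cofinality $\omega$ have nonzero meets.
\item $\B_\lambda$ is the inverse limit if $\cf(\lambda)=\omega$, and the direct limit otherwise.
\item Either \textnormal{(a)} $\cf(\lambda)\le2^{\aleph_0}$, or \textnormal{(b)} for all $i<\lambda$, $\delta(\B_i)<\cf(\lambda)$ and $\forces_i2^{\aleph_0}<\cf(\lambda)$.
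\end{enumerate}
Then $\B_\lambda\in\Gamma$.
\end{lem}

\begin{proof}
Let $X\sub\B_\lambda^+$ be the dense set given by (A3). In case (a), fix a function $f:\mathcal P(\omega)\to\lambda$ with cofinal range. Choose $\theta$ such that these objects are in $H_\theta$, and such that Corollary \ref{cor:cofinal} is forced to apply to $\theta$ and each quotient in (A1).

Let $\Theta>|H_\theta|$. By Lemma \ref{lem:parameters}, it suffices to consider a $\Theta$-embedding $\sigma:\bN\prec N$ with $\theta,H_\theta,\vec\B,\lambda,X$ and, in case (a), $f$ in its range. Let $\bar S$ list $\bs$, $\bar\Theta$ and the preimages of these objects. Replace $N$ with $\tilde N\prec N$. Then $\sigma$ is cofinal, and still $H_\theta\in N$. In the subproper case, let $\bar b_0\in\bar X$ be below the given condition. In the subcomplete case, let $\bar b_0\in\bar X$ belong to the given filter $\bG$.

Enumerate $\bN$ as $\kla{m_n\mid n<\omega}$, and its dense open subsets of $\bar\B_{\bar\lambda}^+$ as $\kla{\bar D_n\mid n<\omega}$. Let $\kla{\bar\gamma_n\mid n<\omega}$ be strictly increasing and cofinal in $\bar\lambda$, with $\bar\gamma_0=0$. In case (a), choose $\bar\gamma_n\in\ran(\bar f)$ for $n>0$. Elementary embeddings fix reals, so in that case every embedding which agrees with $\sigma$ on $\bar S$ agrees with it on each $\bar\gamma_n$.

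A \emph{state} is a tuple $\nu=\kla{\eta,a,\dot\pi,\bar\eta,\bar b,b}$, where $\eta<\lambda$, $a\in\B_\eta^+$, $\dot\pi$ is a $\B_\eta$-name, $\bar b\in\bar X$, and $a$ forces:
\begin{enumerate}[label=(S\arabic*)]
\item $\dot\pi:\bN\prec N$ is cofinal and maps $\bar S,\bar\eta,\bar b$ to $\sigma(\bar S),\eta,b$.
\item $\dot\pi^{-1}[\dot G_\eta]$ is $\bar\B_{\bar\eta}$-generic over $\bN$, and $h_\eta(b)\in\dot G_\eta$.
\end{enumerate}
In the subcomplete case, we also require that $\bar b\in\bG$ and that the filter in (S2) is $\bG\cap\bar\B_{\bar\eta}$.

We build a tree of states with levels $T_n$, and strictly increasing ordinals $\gamma_n<\lambda$. Every state in $T_n$ will satisfy
\begin{equation}\label{eq:interleave}
\gamma_n\le\eta<\gamma_{n+1}\quad\text{and}\quad\bar\gamma_n\le\bar\eta.
\end{equation}
In case (a), we put $\gamma_n=\sigma(\bar\gamma_n)$, and the states in $T_n$ will have $\bar\eta=\bar\gamma_n$. In case (b), we will have $|T_n|<\cf(\lambda)$, so we can choose $\gamma_{n+1}$ above all $\eta$ occurring in $T_n$. The root is $\kla{0,1,\check\sigma,0,\bar b_0,\sigma(\bar b_0)}$, and $\gamma_0=0$.

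Fix $\nu\in T_n$, with components as above. Let $E$ consist of $\bar S$, $m_0,\dots,m_n$ and the components $\bar b$ of $\nu$ and its predecessors.

\smallskip\noindent$(*)$ \emph{For densely many $a^*\le a$ in $\B_\eta$, there is a state $\kla{\eta',a',\dot\pi',\bar\eta',\bar b',b'}$ such that $h_\eta(a')=a^*$, $\eta'\ge\gamma_{n+1}$, $\bar\eta'\ge\bar\gamma_{n+1}$ (with equality in case \textnormal{(a)}), $\bar b'\le\bar b$, $\bar b'\in\bar D_n$, and $a'$ forces $\dot\pi'\rest E=\dot\pi\rest E$.}\smallskip

To prove $(*)$, let $G_\eta\ni a$ be $\B_\eta$-generic and work in $\V[G_\eta]$. Let $\bar g$ be the filter in (S2). The embedding named by $\dot\pi$ lifts to a cofinal $\pi:\bN[\bar g]\prec N[G_\eta]$, and $\bN[\bar g]$ is full.

In case (a), let $\pi_1=\pi$ and $\bar\eta'=\bar\gamma_{n+1}$. In case (b), the Enlargement Lemma gives a cofinal $\pi_1:\bN[\bar g]\prec N[G_\eta]$ which agrees with $\pi$ on $E\cup\{\bar\eta,\bar g\}$, and a small $u\in\bN[\bar g]$ with $\gamma_{n+1}\in\pi_1(u)$. Since $2^{\aleph_0}<\cf(\lambda)$ holds in $N[G_\eta]$, the set $u\cap\bar\lambda$ is bounded in $\bar\lambda$. Choose $\bar\eta'<\bar\lambda$ above this set and above $\bar\gamma_{n+1}$. In both cases, $\eta'=\pi_1(\bar\eta')\ge\gamma_{n+1}$.

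Next, pick $\bar b'\le\bar b$ in $\bar X\cap\bar D_n$ with $h_{\bar\eta}(\bar b')\in\bar g$. This is possible because $\bar g$ is generic and contains $h_{\bar\eta}(\bar b)$. In the subcomplete case, pick $\bar b'\in\bG$. Let $b'=\pi_1(\bar b')$.

Now $\pi_1$ is a cofinal $\theta$-embedding for $\B_{\eta'}/G_\eta$. Apply Corollary \ref{cor:cofinal} with the condition $h_{\bar\eta'}(\bar b')/\bar g$, or with the filter $(\bG\cap\bar\B_{\bar\eta'})/\bar g$. We get a $d\in\B_{\eta'}$ such that $d/G_\eta$ is nonzero and forces that $\pi_1$ has a cofinal companion $\pi_2$ agreeing with it on $E\cup\{\bar g,\bar\eta',\bar b'\}$. For $\bar c\in\bar\B_{\bar\eta'}$, we have $\pi_2(\bar c/\bar g)=\pi_2(\bar c)/G_\eta$. So $\pi_2^{-1}[G_{\eta'}]$ is the composition of $\bar g$ with a generic filter for the quotient. Hence $\pi_2\rest\bN$ satisfies the requirements on a state at $\eta'$. Let $\dot\pi'$ be a $\B_{\eta'}$-name for it. If $a^*\in G_\eta$ is below $a\wedge h_\eta(d)$ and forces all of this, then $a'=a^*\wedge d$ is as required. This proves $(*)$.

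Choose a maximal antichain below $a$ in $\B_\eta$ consisting of such conditions $a^*$. For each of them, choose one state as in $(*)$. These are the successors of $\nu$. There are at most $\delta(\B_\eta)$ of them, so in case (b), $|T_{n+1}|<\cf(\lambda)$. This completes the construction.

The components $a$ of the states in $T_n$ form an antichain. Let $c_n\in\B_{\gamma_{n+1}}$ be its join, and let $e_n=h_{\gamma_n}(c_n)$. For each $\nu\in T_n$, the join of $h_\eta(a')$ over the successors of $\nu$ is $a$. Since $\gamma_n\le\eta$ by \eqref{eq:interleave}, it follows that $h_{\gamma_n}(c_{n+1})=e_n$. Hence $\kla{e_n\mid n<\omega}$ is a thread below $\sup_n\gamma_n$, and $c=\bigwedge_ne_n\ne0$ by (A2). Moreover, $c\le e_{n+1}\le h_{\gamma_{n+1}}(c_n)=c_n$ for each $n$.

Let $G\ni c$ be $\B_\lambda$-generic. The states whose component $a$ is in $G$ form a branch through the tree. Write $\eta_n,\bar\eta_n,\bar b_n,b_n$ for their components and $\sigma_n$ for the interpretations of their embeddings. By the choice of the sets $E$, the maps $\sigma_n$ are eventually constant at each point. Their limit $\sigma':\bN\prec N$ agrees with $\sigma$ on $\bar S$, and $\sigma'(\bar b_n)=\sigma_l(\bar b_n)=b_n$ for $l\ge n$.

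We claim that $b_n\in G$ for all $n$. For $l\ge n$ we have $b_l\le b_n$, so $h_{\eta_l}(b_n)\in G$ by (S2). If $\B_\lambda$ is the direct limit, then $\bar b_n\in\bar\B_{\bar\eta_l}$ for large $l$, so $b_n=h_{\eta_l}(b_n)\in G$. If $\cf(\lambda)=\omega$, then we are in case (a), the $\eta_l$ are cofinal in $\lambda$, and $b_n=\bigwedge_{i<\lambda}h_i(b_n)\in G$.

Thus $c\le\sigma(\bar b_0)$, and the ultrafilter $(\sigma')^{-1}[G]$ meets every $\bar D_n$. In the subcomplete case, the $\bar b_n$ generate $\bG$, so this ultrafilter is $\bG$.
\end{proof}

\subsection{The iteration theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For (1), we show by induction on $\lambda$ that $\forces_i\B_\lambda/\dot G_i\in\Gamma$ for all $i\le\lambda$. Working in $\V[G_i]$, we may assume that $i=0$ and $\B_0=\{0,1\}$. The successor step follows from Lemma \ref{lem:two}. So let $\lambda$ be a limit ordinal.

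\smallskip\noindent{\bf Case 1:} $\cf(\lambda)\le\max(\omega_1,\delta(\B_i))$ for some $i<\lambda$.\smallskip

Let $j=i+1$. By Lemma \ref{lem:two}, it suffices to show that $\B_\lambda/G_j\in\Gamma$ in each $\V[G_j]$. There, $\cf(\lambda)\le\omega_1$ by (I1). If $\cf(\lambda)=\omega$, then by (I2) the conclusion is either given or follows from Lemma \ref{lem:limit}(a). If $\cf(\lambda)=\omega_1$, this remains so at all later stages below $\lambda$, as they preserve $\omega_1$. So the limit is direct by (I3), and Lemma \ref{lem:limit}(a) applies.

\smallskip\noindent{\bf Case 2:} otherwise.\smallskip

Each $\B_i$ with $i<\lambda$ preserves $\cf(\lambda)$. So the limit is direct, in $\V$ and in each $\V[G_i]$. Let $i<\lambda$ and $b\in\B_i^+$. Suppose that for some $j\in[i,\lambda)$, some $b'\le b$ in $\B_j^+$ forces $\cf(\lambda)\le2^{\aleph_0}$. Then $b'$ forces $\B_\lambda/\dot G_j\in\Gamma$, by Lemma \ref{lem:limit}(a). If there is no such $b'$, then $b$ forces $\B_\lambda/\dot G_i\in\Gamma$, by Lemma \ref{lem:limit}(b). So Lemma \ref{lem:two} shows that $\B_\lambda\in\Gamma$.

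\smallskip
For (2), run this induction together with the one in \cite[\S\S2.3--2.5]{FS} that preserves the additional property. Those arguments use subproperness only through the following facts: the quotients of the iteration are subproper, they preserve $\omega_1$, and they satisfy conclusions (C1)--(C6) of the Subproperness Extension Lemma \cite[Lemma 2.5]{FS}. The induction above supplies the first two for $\infty$-subproperness. The proof of the Extension Lemma uses the suprema condition only for its last conclusion, (C7), which is the suprema condition for the extended embedding. So (C1)--(C6) hold for $\infty$-subproper quotients, and the preservation arguments apply unchanged.
\end{proof}

\section{A separating example}\label{sec:example}

Assume $\V=L$ throughout this section. The symbols $\omega_n$ always denote the cardinals of $\V$. We will find embeddings whose supremum at $\omega_3$ is as small as possible, and a forcing of size $\aleph_2$ all of whose companions raise that supremum. The point is that a trace of this minimality is visible below $\omega_2$.

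\subsection{The forcing}

Let $\xi<\omega_1$. Suppose there is a largest $\gamma$ such that $L_\gamma\models\ZFCm$ and $\xi=\omega_1^{L_\gamma}$, and call it $\gamma_\xi$. Suppose also that $L_{\gamma_\xi}$ has a largest cardinal $\beta$, which it considers regular and greater than its $\omega_3$. Then we put $M_\xi=L_\beta$. Otherwise $M_\xi$ is undefined.

Let $\kappa<\omega_1$ and $\rho:L_\kappa\prec L_{\omega_2}$, where $\rho$ may lie in a generic extension. Let $\xi=\rho^{-1}(\omega_1)$. Call $\rho$ \emph{relevant} if $M_\xi$ is defined and $\kappa=\omega_2^{M_\xi}$. This depends only on $\kappa$.

For relevant $\rho$, let $U_\rho$ be the ultrapower of $M_\xi$ whose elements are the classes $[f,\zeta]$, for functions $f\in M_\xi$ with domain $\xi$ and ordinals $\zeta<\omega_1$. It is determined by \L o\'s's theorem:
\begin{equation}\label{eq:los}
\begin{split}
&U_\rho\models\varphi([f_0,\zeta_0],\dots,[f_n,\zeta_n])\\
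&\quad\iff\vec\zeta\in\rho\bigl(\{\vec\eta\in\xi^{n+1}\mid M_\xi\models\varphi(f_0(\eta_0),\dots,f_n(\eta_n))\}\bigr).
\end{split}
\end{equation}
The constant functions give an elementary embedding of $M_\xi$ into $U_\rho$.

\begin{defn}
An embedding $\rho:L_\kappa\prec L_{\omega_2}$ in $\V$, with $\kappa<\omega_1$, is \emph{tight} if it is relevant, $U_\rho$ is well-founded, and every $e:M_\xi\prec U_\rho$ maps $\omega_3^{M_\xi}$ cofinally into $\omega_3^{U_\rho}$. Let $\calS$ be the set of ranges of those $\rho$ which are not tight.

Let $\P$ consist of the continuous, strictly $\sub$-increasing sequences of members of $\calS$ of countable successor length, ordered by end-extension.
\end{defn}

Then $\P\sub L_{\omega_2}$, and $\P$ is definable in $L_{\omega_3}$ without parameters.

\begin{lem}\label{lem:spread}
Let $\sigma:\bN\prec N=L_\tau^A\models\ZFCm$, where $L_{\omega_4}\sub N$ and $\bN$ is countable, transitive and full. For every $\bs\in\bN$, there is a $\sigma':\bN\prec N$ in $\V$ such that $\sigma'(\bs)=\sigma(\bs)$ and $\ran(\sigma')\cap L_{\omega_2}\in\calS$.
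\end{lem}

\begin{proof}
Let $\xi,\kappa,\mu$ be the preimages of $\omega_1,\omega_2,\omega_3$. If $\sigma\rest L_\kappa$ is not relevant, take $\sigma'=\sigma$. So suppose it is. The model $L_\mu$ satisfies $\ZFCm$ and its $\omega_1$ is $\xi$, so $\mu\le\gamma_\xi$. Its largest cardinal is $\kappa=\omega_2^{M_\xi}$. It follows that $\mu\le\omega_3^{M_\xi}$.

Pass to a generic extension $\V[K]$ in which $\omega_3$ is countable. Apply the Enlargement Lemma there to the cofinal embedding $\sigma:\bN\prec\tilde N$, with $Z=\omega_3$. Small sets have size at most $\omega_1$ in $\tilde N$, and $L_{\omega_3}$ is closed under $\omega_1$-sequences there. So we get a $\pi:\bN\prec N$ with $\pi(\bs)=\sigma(\bs)$ such that every $\alpha<\omega_3$ has the form $\pi(f)(\zeta)$, where $\zeta<\omega_1$ and $f:\xi\to\mu$ is in $L_\mu\sub M_\xi$. Let $\rho=\pi\rest L_\kappa$. By \eqref{eq:los}, the map $\pi(f)(\zeta)\mapsto[f,\zeta]$ is well defined and embeds $\omega_3$ into $\omega_3^{U_\rho}$, preserving order.

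Suppose $U_\rho$ is well-founded. Then it is isomorphic to some $L_\beta$ with $\omega_3^{L_\beta}\ge\omega_3$, and hence $\omega_3^{L_\beta}=\omega_3$. In $\V[K]$, there is an elementary embedding from $M_\xi$ into $L_\beta$. Both structures are in $\V$, and $M_\xi$ is countable there, so by absoluteness there is such an embedding in $\V$. Its range is countable in $\V$, and therefore bounded below $\omega_3$.

So in $\V[K]$, the embedding $\pi$ comes with one of two kinds of witness:
\begin{enumerate}
\item a sequence of pairs $\kla{f_n,\zeta_n}$ representing an infinite descending chain in $U_\rho$;
\item pairs $\kla{f_m,\zeta_m}$ for $m\in M_\xi$, and a further pair $\kla{f,\zeta}$, such that $m\mapsto[f_m,\zeta_m]$ is elementary and maps the ordinals less than $\omega_3^{M_\xi}$ below $[f,\zeta]<\omega_3^{U_\rho}$.
\end{enumerate}
By \eqref{eq:los}, each requirement on $\pi$ and its witness involves only finitely many pairs and finitely many values of $\pi$. So the embeddings $\bN\prec N$ sending $\bs$ to $\sigma(\bs)$, together with a witness of the given kind, are the infinite branches of a tree of finite approximations which lies in $\V$. This tree is ill-founded in $\V[K]$, hence in $\V$. A branch in $\V$ gives a $\sigma'$ such that $\sigma'\rest L_\kappa$ is not tight.
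\end{proof}

Every countable $z\sub L_{\omega_2}$ is an element of $L_{\omega_2}$, and is in the range of some $\sigma$ as in the lemma. So it is an element, and hence a proper subset, of a member of $\calS$. Thus $|\P|=\aleph_2$, and a generic filter for $\P$ yields a continuous chain through $\calS$ of limit length with union $L_{\omega_2}$.

\begin{lem}
$\P$ is $\infty$-subcomplete.
\end{lem}

\begin{proof}
Let $\sigma:\bN\prec N$ be an $\omega_4$-embedding for $\P$, let $\bs\in\bN$, and let $\bG$ be $\bar\P$-generic over $\bN$. Take $\sigma'$ from Lemma \ref{lem:spread}, agreeing with $\sigma$ on $\bs,\bar\P$ and $\bar\omega_4$. The union of the conditions in $\sigma'[\bG]$ is a continuous chain of countable limit length. By genericity, the union of its members is $x=\ran(\sigma')\cap L_{\omega_2}$. Since $x\in\calS$, appending $x$ gives a condition, and it forces $\sigma'[\bG]\sub\dot G$.
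\end{proof}

\subsection{Failure of the suprema condition}

Since $\delta(\P)<\omega_3$, the next lemma shows that no $\theta$ verifies the hull condition or the suprema condition for $\P$. The same goes for the Boolean completion of $\P$. So it completes the proof of Theorem \ref{thm:C}.

\begin{lem}
For every cardinal $\theta\ge\omega_3$, there is a $\theta$-embedding $\sigma:\bN\prec N$ for $\P$ such that every companion $\sigma'$ of $\sigma$, in any extension by $\P$, satisfies
\[\sup\sigma'[\omega_3^{\bN}]>\sup\sigma[\omega_3^{\bN}].\]
\end{lem}

\begin{proof}
Let $N=L_{\theta^+}$. Let $L_\gamma$ be the transitive collapse of the set of elements of $L_{\theta^{++}}$ which are definable there without parameters. Let $\bN$ be the image of $N$ under the collapse, and let $\xi=\omega_1^{\bN}$. Then $L_\gamma$ witnesses that $\bN$ is full. Since $L_\gamma$ is pointwise definable, it is countable in every taller level of $L$ that satisfies $\ZFCm$. So $\gamma_\xi=\gamma$ and $M_\xi=\bN$.

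Both $\theta$ and $\P$ are definable in $N$, so every $\sigma:\bN\prec N$ is a $\theta$-embedding for $\P$. Let $\mu=\omega_3^{\bN}$, and choose $\sigma\in\V$ so that $\lambda=\sup\sigma[\mu]$ is least possible.

Let $\sigma'\in\V[G]$ be a companion, and suppose that $\sup\sigma'[\mu]\le\lambda$. Let $x=\ran(\sigma')\cap L_{\omega_2}$. Since $(\sigma')^{-1}[G]$ is generic over $\bN$, $x$ is the union of an initial segment of the generic chain, of limit length. The segment is proper, because $x\cap\omega_1=\xi<\omega_1$. So $x\in\calS$ by continuity. Hence $\rho=\sigma'\rest L_{\omega_2^{\bN}}$, the inverse of the collapse of $x$, belongs to $\V$ and is not tight.

On the other hand, $\rho$ is relevant, and by \eqref{eq:los}, $k([f,\zeta])=\sigma'(f)(\zeta)$ defines an embedding $k:U_\rho\prec N$. So $U_\rho$ is well-founded. There must therefore be an $e:\bN\prec U_\rho$ and a $[f,\zeta]<\omega_3^{U_\rho}$ that bounds $e[\mu]$. We may assume that $f:\xi\to\mu$. Then $\ran(f)$ is bounded in $\mu$, so
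\[\alpha=k([f,\zeta])<\sup\sigma'[\mu]\le\lambda.\]
Now $k\circ e:\bN\prec N$ maps $\mu$ into $\alpha$. By absoluteness, there is an embedding with this property in $\V$. This contradicts the choice of $\lambda$.
\end{proof}

\begin{cor}
If $\V=L$, then neither the subcomplete nor the subproper forcing notions are closed under forcing equivalence or under factors.
\end{cor}

\begin{proof}
For large $\eps$, the poset $\eps\times\P$ from the proof of Theorem \ref{thm:B} is subcomplete, hence subproper. It is equivalent to $\P$, and it is the product of $\P$ with an antichain.
\end{proof}

These closure properties were left open in \cite{F18} and \cite[\S3.1]{FS}.

\section{Conclusion and Open Questions}\label{sec:questions}

The hull condition is not needed for Jensen's style of iteration, and it affects neither the generic extensions one can reach nor the forcing axioms. It can nevertheless fail for a particular poset. Our example uses $\V=L$ to compare two countable models with the same $\omega_1$, and to know that a well-founded ultrapower formed in a generic extension belongs to $\V$. It shows that $\ZFC$, if consistent, does not prove the two classes equal. We have not found an example in $\ZFC$ alone.

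\begin{question}
Is it consistent that every $\infty$-subcomplete forcing is subcomplete?
\end{question}

We also do not settle the question of Fuchs and Switzer whether $\SCFA$ is consistent with $2^{\aleph_0}>\aleph_2$. By Theorem \ref{thm:B}, it is the same as the question for $\infty$-$\SCFA$, which is mentioned as open in \cite{FuSa}.

\end{document}
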